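\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\vv}{\mathbf{v}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Th]{Definition}
\newtheorem{Claim}[Th]{Claim}
\theoremstyle{remark}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}

\title[Failure of asymptotic stability for most solitons]{Failure of asymptotic stability for most solitons of some nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

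\begin{document}

\begin{abstract}
We study the dynamics near stable solitons of nonlinear Schr\"odinger equations. In every dimension and for every $k$, we construct a $\Cc^k$ nonlinearity with a branch of orbitally stable ground states, most of which are not asymptotically stable: the frequencies for which this happens fill an arbitrarily large proportion of an interval.

We deduce that a non dispersive solution which stays arbitrarily close to a sum of decoupled stable solitons need not be a multi-soliton, in contrast with the generalized Korteweg-de Vries equations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{(NLS) solitons}

We consider the nonlinear Schr\"odinger equations
\begin{gather}\tag{NLS}\label{NLS}
i\partial_t u+\Delta u+f(|u|^2)u=0,
\end{gather}
where $(t,x)\in\RR\times\RR^d$, $d\ge1$, and $f$ is a real $\Cc^k$ function ($k\ge2$) with compact support in $(0,+\infty)$. The nonlinearity is globally Lipschitz, and the Cauchy problem is globally well posed in $H^1$.

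By a \emph{ground state} of frequency $\omega>0$ we mean a positive radial $H^1$ solution of
\[ \Delta Q-\omega Q+f(Q^2)Q=0 \]
such that $Q'<0$ away from the origin and $Q''(0)<0$. It generates the solitons
\[ R_{\omega,\vv}(t,x)=Q(x-\vv t)\,e^{i(\frac12\vv\cdot x+(\omega-\frac14|\vv|^2)t)},\qquad \vv\in\RR^d. \]
Let $L_-=-\Delta+\omega-f(Q^2)$ and $L_+=L_--2Q^2f'(Q^2)$. The classical stability condition is
\begin{gather}\tag{$\mathbf S$}\label{S}
\begin{gathered}
L_+\text{ has exactly one negative eigenvalue},\quad \ker L_+=\operatorname{span}(\partial_1Q,\dots,\partial_dQ),\\
(L_+^{-1}Q,Q)_{L^2}<0,
\end{gathered}
\end{gather}
where the inverse is taken on radial functions.

\begin{Th}[Weinstein \cite{We86}; Grillakis, Shatah and Strauss \cite{GSS}]
A ground state satisfying \eqref{S} is orbitally stable in $H^1$, modulo phase shifts and translations.
\end{Th}

We are interested in whether nearby solutions actually relax to a soliton. We use a notion of relaxation which is weaker than the usual ones.

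\begin{definition}
A ground state $Q$ is \emph{asymptotically stable} if, for each solution $u$ with $u(0)$ close enough to $Q$ in $H^1$, there are a ground state $Q_+$ and a path $x(t)$ such that $|u(t,\cdot+x(t))|\to Q_+$ in $L^2_{\rm loc}$ as $t\to+\infty$.

A \emph{breather} is a solution $u=e^{i\omega t}v(\lambda t,x)$, with $v$ $2\pi$-periodic in its first variable and $|v|+|\nabla v|\le Ce^{-\alpha|x|}$ for some $\alpha>0$, such that $\|u(t)\|_{L^\infty}$ is not constant.
\end{definition}

A breather never converges in the above sense: by periodicity, each $|u(t)|$ would be a translate of $Q_+$.

For the generalized Korteweg-de Vries equations (gKdV), Martel and Merle \cite{MM} proved that orbital stability implies asymptotic stability for general nonlinearities. For \eqref{NLS}, the obstacle lies in the internal modes of the linearized operator. Following Sigal \cite{Sig}, Buslaev and Perelman \cite{BP}, and Soffer and Weinstein \cite{SW}, these modes are damped because their harmonics resonate with the continuous spectrum, provided that a coefficient does not vanish (the Fermi golden rule). We refer to Cuccagna \cite{Cuc} for a general theorem under this assumption, and to Martel \cite{Mar} for a model where it is checked. The classical exceptions are explicit: the integrable cubic equation on the line \cite{SY}, and the logarithmic equation, which is singular at $u=0$ (see \cite{Fer}). Otherwise, breathers are expected not to exist for most nonlinearities \cite[Section 1]{Tao}, and they are excluded under various assumptions in \cite{AC,Com}.

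Our main result is that the damping can fail, in any dimension, for most solitons of a branch at once.

\begin{Th}\label{th_main}
Let $d\ge1$, $k\ge2$ and $a\in(0,1)$. There exist $f\in\Cc^k_c((0,+\infty))$, a compact interval $I\subset(0,+\infty)$ of positive length, a $\Cc^1$ branch $(Q_\omega)_{\omega\in I}$ of ground states and a compact set $\mathcal C\subset I$ with $|\mathcal C|\ge a|I|$, such that:
\begin{enumerate}
\item \emph{(Orbital stability)} every $Q_\omega$, $\omega\in I$, satisfies \eqref{S};
\item \emph{(No asymptotic stability)} for every $\omega\in\mathcal C$, there are breathers $u_j$ of \eqref{NLS} with
\[ \sup_{t\in\RR}\ \inf_{\phi\in\RR}\ \|u_j(t)-e^{i\phi}Q_\omega\|_{H^1}\to0\quad\text{as }j\to+\infty . \]
In particular, $Q_\omega$ is not asymptotically stable.
\end{enumerate}
\end{Th}

\begin{Rq}
Thus orbital stability does not imply asymptotic stability, even for almost every frequency. The function $f$ is obtained from a fixed smooth nonlinearity by a perturbation which is arbitrarily small in $\Cc^k$ and vanishes outside a set of arbitrarily small measure.
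\end{Rq}

\begin{Rq}
The order $k$ is arbitrary but finite. In our examples the first resonant harmonic has order much larger than $k$, so there is no conflict with the results based on the Fermi golden rule. We do not prove Theorem \ref{th_main} for $k=\infty$, and we claim nothing for pure powers or for generic initial data.
\end{Rq}

\subsection{(NLS) multi-solitons}

A multi-soliton is a solution which converges in $H^1$, as $t\to+\infty$, to a sum of solitons with distinct velocities and fixed phases and translations. C\^ote and Friederich \cite{CF} showed that multi-solitons of (gKdV) and \eqref{NLS} are strongly localized in space. For (gKdV), Friederich \cite{Fri} proved a converse: a non dispersive solution which remains close to a sum of decoupled solitons is a multi-soliton. The corresponding classification for \eqref{NLS} is pointed out as unknown in \cite[Section 1.3]{CF}. For the nonlinearities of Theorem \ref{th_main}, the converse is false.

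\begin{Th}\label{th_multi}
The function $f$ of Theorem \ref{th_main} can be chosen so that the following holds for some $v_*>0$. Let $N\ge1$, $\omega_1,\dots,\omega_N\in\mathcal C$, and $\vv_1,\dots,\vv_N\in\RR^d$ with $|\vv_i-\vv_j|\ge v_*$ for $i\ne j$. For every $\delta>0$, there are $T\ge0$ and a solution $u$ of \eqref{NLS} which is not a multi-soliton and satisfies
\begin{gather*}
\sup_{t\ge T}\ \inf_{\phi\in\RR^N}\Big\|u(t)-\sum_{j=1}^Ne^{i\phi_j}R_{\omega_j,\vv_j}(t)\Big\|_{H^1}\le\delta,\\
\lim_{A\to+\infty}\ \sup_{t\ge T}\int_{\min_j|x-\vv_jt|\ge A}\big(|u|^2+|\nabla u|^2\big)\,dx=0 .
\end{gather*}
\end{Th}

\subsection{Comments and strategy of the proof}

We treat the nonlinearity as an unknown. An internal mode of amplitude $\eps$ and frequency $\lambda$ radiates through its harmonics $n>1/\lambda$. At the centre of the soliton, $|u|^2$ sweeps a window of values of width $O(\eps)$. A modification of $f$ in this window acts like a point source at $x=0$, whose time profile is an Abel transform of the modification. This provides one control for each radiating harmonic.

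The main difficulty is to do this in infinitely many windows, accumulating on a set of positive measure. A modification in one window destroys all the breathers attached to higher windows, and repairing them modifies $f$ again. These chains of repairs have unbounded length, so we cannot afford any loss of derivatives. Yet the control of the harmonic $m$ oscillates at frequency $m^2$ near the ends of its window, which suggests a loss of half of the derivatives. We overcome this with a vector field tangent to the level sets of $|u|^2$. It shows that oscillations of $f$ radiate very little as long as they act on regular level sets. The outcome is a persistence statement in which the perturbation and its repair are small in \emph{the same} $\Cc^k$ norm (Proposition \ref{prop_key}).

Some ingredients come from earlier work. Viewing the radiation as a functional of the perturbation of the nonlinearity goes back to the rigidity theorems for the sine-Gordon breather of Birnir, McKean and Weinstein \cite{BMW} and Denzler \cite{Den}. Replacing a Nash-Moser iteration by a frequency decomposition and Schauder's theorem follows H\"ormander \cite{Hor}. The small internal mode near the $L^2$-critical power is studied in \cite{CGNT}, and gluing at high speed is the method of C\^ote and Le Coz \cite{CL}. We also mention the counterexample to fixed-profile soliton resolution for the quintic wave equation in \cite{CHS}, where a Schr\"odinger analogue is announced.

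\bigskip

In Section \ref{sec_rad}, we define the radiation and state Proposition \ref{prop_key}. Section \ref{sec_controls} constructs the controls, and Section \ref{sec_fixed} proves the proposition. The theorems follow in Section \ref{sec_proofs}. The appendix provides the solitons from which we start.

\section{Radiation of the small oscillations of a soliton}\label{sec_rad}

\subsection{Admissible solitons}

Until the end of Section \ref{sec_fixed}, $f_0\in\Cc_c^\infty((0,+\infty))$ is fixed and $Q$ is a ground state of frequency $1$ for $f_0$. We fix a compact interval $\mathcal J\subset(0,+\infty)$ containing $\operatorname{supp}f_0$ and $[\frac14Q(0)^2,2Q(0)^2]$. All perturbations of $f_0$ are supported in $\mathcal J$. Let $B_r=\{|x|<r\}$, take $R\ge1$ with $Q^2<\frac12\min\mathcal J$ outside $B_R$, and set $B=B_{R+2}$. Let $\zeta\in\Cc_c^\infty(B)$ be radial, nonnegative, and equal to $1$ on $B_{R+1}$.

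With $V_2=Q^2f_0'(Q^2)$ and $V_1=f_0(Q^2)+V_2$, consider the system for real radial functions
\begin{equation}\label{system}
(\Delta+\nu-1+V_1)\varphi_++V_2\varphi_-=F_+,\qquad (\Delta-\nu-1+V_1)\varphi_-+V_2\varphi_+=F_-.
\end{equation}
When $F=0$, the functions $X=\varphi_++\varphi_-$ and $Y=\varphi_+-\varphi_-$ solve $L_+X=\nu Y$, $L_-Y=\nu X$.

\begin{definition}
A number $\nu\in(0,1)$ is \emph{regular} if the homogeneous system has no nonzero $L^2$ solution. A number $\nu>1$ is \emph{regular} if its smooth solution with $X(0)=0$, $Y(0)=1$ is unbounded. The number $1$ is not regular.

The pair $(f_0,Q)$ is \emph{$K$-admissible} if $L_+$ is invertible on radial functions and there is $\lambda_0\in(0,1/K)$ such that:
\begin{enumerate}
\item for $\nu=\lambda_0$, the $L^2$ solutions form a line, spanned by some $(X_1,Y_1)$ with $X_1(0)=1$;
\item $n\lambda_0$ is regular for all $n\ge2$.
\end{enumerate}
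\end{definition}

Since $L_-\ge0$ has kernel $\RR Q$, we have $\lambda_0(X_1,Y_1)_{L^2}=(L_-Y_1,Y_1)_{L^2}>0$. We write $\jj(|x|)$ for the mean of $e^{ix\cdot e}$ over the unit vectors $e$.

\begin{Lem}\label{lem_ode}
\emph{(i)} If $\nu>1$ is regular, the bounded solutions of the homogeneous system form a line, spanned by some $\varphi^\nu$ with $X(0)=1$. For $F\in L^2$ supported in $\overline B$, the system \eqref{system} has an $L^2$ solution $\varphi$ if and only if $F\perp\varphi^\nu$. This solution is unique, and $\varphi_+=0$ outside $B$.

\emph{(ii)} There is $\nu_1$, depending only on $R$ and the $\Cc^{d+2}$ norms of $V_1,V_2$, such that every $\nu\ge\nu_1$ is regular. For such $\nu$ and $\kappa=\sqrt{\nu-1}$, we have $\kappa\|\varphi\|_{L^2}\lesssim\|F\|_{L^2}$ in \emph{(i)}, and
\[ \|\varphi^\nu\|_{L^2(B)}\approx\|\varphi^\nu\|_{L^2(B_1)}\approx\kappa^{-\frac{d-1}2},\qquad
\sup_{B_1}\big(|\varphi_+^\nu-\jj(\kappa|x|)|+|\varphi^\nu_-|\big)\lesssim\kappa^{-\frac12}. \]
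\end{Lem}

\begin{proof}
(i) Outside $B_R$, the homogeneous system consists of two Bessel equations. There $\varphi_+$ is bounded, and is in $L^2$ only if it vanishes, while $\varphi_-$ is bounded if and only if the coefficient of its growing part vanishes. The smooth solutions form a plane, so the bounded ones form a line. None of them is in $L^2$ except $0$: otherwise Green's formula would force the whole plane to be bounded. Thus being in $L^2$ amounts to three scalar conditions on $\partial B$, and the plane injects into this $\RR^3$. Green's formula with $\varphi^\nu$ gives a nontrivial linear form vanishing on the image, so $F\perp\varphi^\nu$ is the only obstruction.

(ii) Multiplying by $x\cdot\nabla\phi+\frac d2\phi$ and by $\phi$, we get
\begin{equation}\label{apriori}
\kappa\|\phi\|_{L^2}\lesssim\|(\Delta+\kappa^2)\phi\|_{L^2}\quad\text{if }\operatorname{supp}\phi\subset\overline B .
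\end{equation}
Together with $\|(\Delta-\nu-1)^{-1}\|\le1/\nu$, this gives the bound on $\varphi$. Now let $(\varphi_+,\varphi_-)$ be a bounded homogeneous solution, and write $\varphi_+=A\,\jj(\kappa|x|)+\varphi'$ orthogonally in $L^2(B)$. Solve $(\Delta+\kappa^2)\phi=\varphi'\mathbf 1_B$ with $\phi$ supported in $\overline B$, and test the first equation against $\phi$. By \eqref{apriori} and the second equation,
\[ \|\varphi'\|_{L^2(B)}+\|\varphi_-\|_{L^2}\lesssim\kappa^{-1}\|\varphi_+\|_{L^2(B)}\lesssim|A|\kappa^{-\frac{d+1}2}. \]
By interior elliptic estimates, each derivative costs a factor $\kappa$. The Sobolev inequality at scale $1/\kappa$ then bounds $\varphi'$ and $\varphi_-$ by $C|A|\kappa^{-1/2}$ on $B_1$. Hence $X(0)=A(1+O(\kappa^{-1/2}))$, and all the claims follow.
\end{proof}

\subsection{A modified equation}

Assume that $(f_0,Q)$ is $K$-admissible, with $K\ge3$. We work with functions on $\TT\times\RR^d$, $\TT=\RR/2\pi\mathbb Z$, of the form $w=\sum_nw_n(x)e^{-in\theta}$ with $w_n$ real and radial. We use the scalar product $\langle w,w'\rangle=\frac1{2\pi}\R\iint w\overline{w'}$ and the Sobolev spaces $H^\sigma$ in $(\theta,x)$. For $\lambda$ close to $\lambda_0$, set
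\[ \mathcal P_h(v)=i\lambda\partial_\theta v+\Delta v-v+(f_0+h)(|v|^2)v,\qquad
\mathcal L_0w=i\lambda\partial_\theta w+\Delta w-w+V_1w+V_2\overline w. \]
The operator $\mathcal L_0$ acts on $(w_n,w_{-n})$ as \eqref{system} with $\nu=n\lambda$, and on $w_0$ as $-L_+$. Let
\[ \mathcal N=\{1\}\cup\{n: n\lambda_0>1\},\qquad \Xi=X_1\cos\theta-iY_1\sin\theta,\qquad \chi_1=\zeta\Xi/\langle\zeta\Xi,\Xi\rangle . \]
For $n\in\mathcal N\setminus\{1\}$, let
\[ \Psi_n=\varphi^{n\lambda}_+e^{-in\theta}+\varphi^{n\lambda}_-e^{in\theta},\qquad \chi_n=\zeta\Psi_n/\langle\zeta\Psi_n,\Psi_n\rangle,\qquad \kappa_n=\sqrt{n\lambda-1}. \]
Suppose that the $F_n$ with $|n|\ge K$ are supported in $\overline B$. Then the problem
\begin{equation}\label{linear}
\mathcal L_0w=F-\sum_{n\in\mathcal N}b_n\chi_n,\qquad\langle w,\chi_1\rangle=0
\end{equation}
has a unique solution $(w,b)$ with $w\in L^2$, and $b_n=\langle F,\Psi_n\rangle$. For $n=1$, this follows from the Fredholm alternative at $\lambda_0$ and perturbation, and it defines a function $\Psi_1$ which tends to $\Xi$ as $\lambda\to\lambda_0$. For the other $n$, it follows from admissibility and Lemma \ref{lem_ode}. The operator $G:F\mapsto w$ preserves each pair of harmonics $\pm n$, and its $L^2$ norm on this pair is $O(\langle n\rangle^{-1/2})$. Using ellipticity at space frequencies $\gg\langle n\rangle$, we get, uniformly in $\lambda$,
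\begin{equation}\label{gain}
\|GF\|_{H^{\sigma+1/2}}\le C_\sigma\|F\|_{H^\sigma}\qquad(\sigma\ge0).
\end{equation}

Next we choose
\[ v_\eps=Q+\eps\Xi+\sum_{j=2}^{K-1}\eps^jv^j,\qquad\lambda=\lambda_0+\sum_{j=1}^{K-2}\eps^j\lambda^j,\qquad\text{with }\ \|\mathcal P_0(v_\eps)\|_{H^\sigma}\le C_\sigma\eps^K. \]
Indeed, at order $j\le K-1$ one has to solve $\mathcal L_0v^j+i\lambda^{j-1}\partial_\theta\Xi=F^j$ at $\lambda_0$, where by induction $F^j\in H^\infty$ has degree at most $j$ in $\theta$. Since $j\lambda_0<1$, the only obstruction is on the first harmonic. It is removed by $\lambda^{j-1}$, because $\langle i\partial_\theta\Xi,\Xi\rangle=(X_1,Y_1)_{L^2}\ne0$. This value of $\lambda$ is kept from now on. The harmonics $|n|\ge K$ of $\mathcal P_0(v_\eps)$ are supported in $\overline{B_R}$.

Let $\sigma_0=d+3$ and $\sigma_1=\sigma_0+3$. For $\eps$ and $\|h\|_{\Cc^{\sigma_1}}$ small, the contraction principle in $H^{\sigma_0}$ gives a unique $v=v(h)$ near $v_\eps$ and a sequence $\Phi(h)$ such that
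\begin{equation}\label{modified}
\mathcal P_h(v)=\sum_{n\in\mathcal N}\Phi_n(h)\chi_n,\qquad\langle v-v_\eps,\chi_1\rangle=0 .
\end{equation}
We call $\Phi(h)$ the \emph{radiation}. The maps $v$ and $\Phi$ are $\Cc^2$ from $\Cc^{\sigma_1}$ into $H^{\sigma_0}$ and $\ell^\infty$, with bounds independent of $\eps$. For integers $\sigma\ge\sigma_0$, the Moser estimates and \eqref{gain} give
\[ \|v-v_\eps\|_{H^{\sigma+1/2}}\le C_\sigma\big(\eps^K+\|h\|_{\Cc^\sigma}+\|v-v_\eps\|_{H^\sigma}\big). \]
By interpolation,
\begin{equation}\label{tame}
\|v(h)-v_\eps\|_{H^\sigma}+\sup_nn^\sigma|\Phi_n(h)|\le C_\sigma\big(\eps^K+\|h\|_{\Cc^\sigma}\big).
\end{equation}

\begin{Claim}\label{claim_breather}
If $\eps$ is small, $\|h\|_{\Cc^{\sigma_1}}\le\eps^2$ and $\Phi(h)=0$, then $e^{it}v(h)(\lambda t,x)$ is a breather for $f_0+h$. It satisfies $|v|^2\le Q(0)^2+3\eps Q(0)$, and it has any decay rate $\alpha$ with $\alpha^2\le\min\{1-n\lambda:n\lambda<1\}$.
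\end{Claim}

\begin{proof}
Since $v=Q+\eps\Xi+O(\eps^2)$ in $\Cc^2$, we have $\sup_x|v(\theta,x)|=Q(0)+\eps\cos\theta+o(\eps)$. Outside $B_R$, $(\Delta-1+n\lambda)v_n=0$. There, $v_n$ vanishes if $n\lambda>1$. Otherwise the maximum principle gives $|v_n|\le|v_n(R)|e^{-\alpha(|x|-R)}$, and the same bound holds for $\nabla v_n$ with a factor $C\langle n\rangle^{1/2}$. These bounds are summable in $n$.
\end{proof}

\subsection{Creation and persistence of breathers}

Define the \emph{window}
\[ \mathcal W=\{\rho:|\rho-Q(0)^2|\le7\eps Q(0)\}, \]
and let $2\mathcal W$ be its concentric double. The next two sections are devoted to the following result.

\begin{Prop}\label{prop_key}
For every $k$ large enough (depending on $d$), there is $K=K(d,k)$ with the following property. Let $(f_0,Q)$ be $K$-admissible and let $\eps$ be small enough.
\begin{enumerate}
\item \emph{(Creation)} There is a smooth $h$ supported in $\mathcal W$ with $\|h\|_{\Cc^k}\le\eps^3$ and $\Phi(h)=0$.
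\item \emph{(Persistence without loss)} Let $h_*$ be smooth, with $\|h_*\|_{\Cc^k}\le\frac12\eps^2$ and $\Phi(h_*)=0$. For every $\delta_1>0$ there is $\delta_2>0$ such that the following holds. If $q$ is smooth, supported in $[\frac12Q(0)^2,\min 2\mathcal W]$, and $\|q\|_{\Cc^k}\le\delta_2$, then there is a smooth $h$ supported in $\mathcal W$ with
\[ \|h\|_{\Cc^k}\le\delta_1\quad\text{and}\quad\Phi(h_*+q+h)=0. \]
\end{enumerate}
\end{Prop}

\section{The key ingredient: one control for each harmonic}\label{sec_controls}

Set $\tau=\frac1{100d}$, $J_0=100d+1$ and $J_1=J_0+d+10$. For $m\ge1$, let $M=m^{4\tau}$, so that $M^{J_0-1}=m^4$. In this section, $H$ is a smooth perturbation which is \emph{$m$-adapted}, in the sense that
\begin{equation}\label{adapted}
\|H\|_{\Cc^{J_1}}\le\eps^2,\qquad\|H\|_{\Cc^j}\le A_j\,\eps^2M^{j-J_1}\quad(j>J_1).
\end{equation}
Constants never depend on $m$, $n$, $\eps$ or $H$. Each of them depends on $(f_0,Q)$ and on finitely many $A_j$, whose number is determined by $d$ and by the orders of differentiation or decay involved.

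A function $F$ is \emph{slow} if $\|F\|_{\Cc^j}\le C_jM^{(j-J_0)_+}$ for all $j$. This property is preserved by products, compositions and inversion of uniform diffeomorphisms. The margin $J_1-J_0$ covers the Sobolev embedding and the few derivatives lost in the divisions below. In particular, the $\Cc^{J_0}$ bounds of our slow functions do not depend on the $A_j$.

\subsection{The linearized problem}

Let $v=v(H)$, and let $\mathcal L=\mathcal L_0+W$ be the differential of $\mathcal P_H$ at $v$. Here $W$ is a symmetric $\RR$-linear multiplication operator supported in $\overline{B_R}$. By \eqref{tame}, $\eps^{-2}(v-Q-\eps\Xi)$ and $\eps^{-1}W$ are slow. For $F$ supported in $\overline B$, problem \eqref{linear} with $\mathcal L$ in place of $\mathcal L_0$ is solved by a Neumann series. We denote the solution by $(SF,b(F))$. As for \eqref{tame},
\begin{equation}\label{tame_lin}
\|SF\|_{H^\sigma}+\sup_nn^\sigma|b_n(F)|\le C_\sigma\big(\|F\|_{H^\sigma}+M^\sigma\|F\|_{L^2}\big).
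\end{equation}
Let $G^*$ be the adjoint of $G$ on $L^2(\TT\times B)$. Then $b_n(F)=\langle F,\psi_n\rangle$, where $\psi_n=\Psi_n-G^*W\psi_n$. Differentiating \eqref{modified}, we obtain
\begin{equation}\label{DPhi}
D\Phi_n(H)\eta=\langle\eta(|v|^2)v,\psi_n\rangle .
\end{equation}

\begin{Lem}\label{lem_adjoint}
On $\TT\times B_1$, we have $|\psi_n-\Psi_n|\le C\eps n^{-1/4}$. If $n\ge M^2$, then $\psi_n=e^{-in\theta}\psi^++e^{in\theta}\psi^-$ with
\[ |\partial_\theta^j\partial_x^\alpha\psi^\pm|\le C_{j,\alpha}\,n^{d+1}M^jn^{|\alpha|/2}. \]
\end{Lem}

\begin{proof}
Let $\Omega$ be the Fourier multiplier in $\theta$ with symbol $\Omega(l)=1+\big||l|-n\big|/M$. It commutes with $G^*$. We have
\[ \Omega(l+l')^j\le\Omega(l)^j+C_j\Omega(l)^{j-1}(1+|l'|/M)^j,\qquad\sum_l(1+|l|/M)^j\|W_l\|_{L^\infty}\le C_j\eps. \]
Hence $\|\Omega^jW\psi\|\le C\eps\|\Omega^j\psi\|+C_j\eps\|\Omega^{j-1}\psi\|$ in $L^2(\TT\times B)$, with $C$ independent of $j$. By induction (truncating $\Omega$ first) and Lemma \ref{lem_ode}, $\|\Omega^j\psi_n\|\le C_jn^{-(d-1)/4}$.

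For $\phi$ supported in $B$, we have $G\mathcal L_0\phi=\phi-\langle\phi,\chi_1\rangle\Psi_1$. By duality,
\[ \mathcal L_0(\psi_n-\Psi_n)=-W\psi_n+\langle W\psi_n,\Psi_1\rangle\chi_1\quad\text{in }\TT\times B. \]
Since $|l|\le n\Omega(l)$ and $M\le\sqrt n$, interior elliptic estimates show that each $x$-derivative costs a factor $\sqrt n$ and one power of $\Omega$. The second statement follows by separating positive and negative frequencies.

For the first statement, we repeat the argument with $M$ replaced by $1$ and $j\le J_0-2$. Since $\langle l\rangle^{-1/2}\lesssim n^{-1/2}\Omega(l)$, the bound on $G^*$ gives $\|\Omega^{j-1}(\psi_n-\Psi_n)\|\lesssim\eps n^{-(d+1)/4}$. The Sobolev inequality, at scale $n^{-1/2}$ in $x$ and with one power of $\Omega$ in $\theta$, loses only $n^{d/4}$.
\end{proof}

\subsection{Level sets and definition of the controls}

Let $\rho=|v|^2$. The function $\rho(\theta,0)=Q(0)^2+2\eps Q(0)\cos\theta+O(\eps^2)$ is even in $\theta$. Write
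\[ \rho(\theta,0)=\rho_c+\rho_a\,c(\theta),\qquad c(0)=1,\quad c(\pi)=-1, \]
and call $s=(\rho-\rho_c)/\rho_a$ the \emph{level variable}. We have $\rho_a=2\eps Q(0)+O(\eps^2)$, so $\{|s|\le3\}\subset\mathcal W$. The quotients $(1\pm c)/(1\pm\cos\theta)$ are slow and equal to $1+O(\eps)$. Hence $c=\cos\vartheta(\theta)$, where $\vartheta$ is an odd diffeomorphism of $\TT$ and $\eps^{-1}(\vartheta-\mathrm{id})$ is slow.

On $B$ we have $\partial_r\rho\le-r/C$, where $r=|x|$. So $\rho(\theta,0)-\rho(\theta,x)$ is $|x|^2$ times a positive slow function. This defines coordinates $y$ such that
\begin{equation}\label{morse}
s=c(\theta)-|y|^2,\qquad x=\sqrt\eps\,\ell(\theta,\sqrt\eps y)\,y,
\end{equation}
with $\ell$ slow, radial and bounded from below. Let $\ell_0(\theta)=\ell(\theta,0)$ and
\begin{equation}\label{multiplier}
\mathfrak m(\theta)=v(\theta,0)\,\ell_0(\theta)^d\exp\big(-\tfrac i4\eps\lambda\ell_0(\theta)^2c'(\theta)\big).
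\end{equation}
This function is slow, satisfies $\mathfrak m(-\theta)=\overline{\mathfrak m(\theta)}$, and tends to a positive constant as $\eps\to0$.

Let $\Theta-\mathrm{id}$ and $\mathfrak n$ be the Fourier partial sums of order $\lfloor M\rfloor$ of $\vartheta^{-1}-\mathrm{id}$ and of $1/(\mathfrak m\circ\vartheta^{-1})$. We define $g_m$ on $[-1,1]$ by
\[ g_m(\cos\phi)=2\R\big(e^{-im\Theta(\phi)}\mathfrak n(\phi)\big). \]
The right-hand side is even in $\phi$. Its derivatives of order $j$ are $O(m^j)$, with constants independent of the $A_j$; this is the purpose of the truncation. The truncation errors are $O(m^{-4}M^j)$ in $\Cc^j$, so
\begin{equation}\label{data}
g_m(c(\theta))=2\R\big(e^{-im\theta}\mathfrak a(\theta)\big),\qquad\mathfrak a=1/\mathfrak m+O(m^{-2}),\qquad\|\mathfrak a\|_{\Cc^j}\le C_jM^j .
\end{equation}
Introduce the weight
\[ \varpi_m(s)=m\big(\operatorname{dist}(s,\{-1,1\})+m^{-2}\big)^{-1/2}\le m^2 . \]
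Then $|g_m^{(j)}|\le C_j\varpi_m^j$. For $|\sin\phi|\ge1/m$, this follows from $\partial_s=-(\sin\phi)^{-1}\partial_\phi$. Elsewhere, rescale by $m$ and use that a smooth even function is a smooth function of the square. Seeley's linear extension operator \cite{See}, rescaled by $m^2$, extends $g_m$ to $\RR$ with the same bounds and with support in $\{|s|\le1+\frac12m^{-2}\}$.

Let $I^\alpha g(s)=\Gamma(\alpha)^{-1}\int_0^\infty g(s-z)z^{\alpha-1}dz$, and $I^0g=g$. Define
\[ \tilde\eta_m=I^{\lceil d/2\rceil-d/2}g_m^{(\lceil d/2\rceil)}\quad\text{on }\{s\le\tfrac32\}, \]
and cut this function off in a fixed way between $\frac32$ and $2$. Then $I^{d/2}\tilde\eta_m=g_m$ for $s\le1$, and
\begin{equation}\label{eta_bounds}
\operatorname{supp}\tilde\eta_m\subset[-\tfrac32,2],\qquad|\tilde\eta_m^{(j)}|\le C_jm^{d+1}\varpi_m^j .
\end{equation}
For odd $d$, to see this near a point $s$, split the integral smoothly at $z=\frac14(\operatorname{dist}(s,\{\pm1\})+m^{-2})$. Differentiate $g_m$ in the near part and the kernel in the far part.

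The \emph{control} is
\begin{equation}\label{control}
\eta_m[H](\rho)=(\pi\eps)^{-d/2}\,\tilde\eta_m\Big(\frac{\rho-\rho_c}{\rho_a}\Big),\qquad\|\eta_m[H]\|_{\Cc^j}\le C_j\,\eps^{-d-j}m^{d+1+2j}.
\end{equation}
It is supported in $\mathcal W$. Its definition and the bounds \eqref{eta_bounds}--\eqref{control} only use $\|H\|_{\Cc^{J_1}}\le\eps^2$, and it depends continuously on $H\in\Cc^{J_1}$ in every $\Cc^j$.

Finally, let $\varphi$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,+\infty)$. In the coordinates $(\theta,y)$, set
\[ Z=\partial_\theta+\zeta_m\,\frac{c'(\theta)}{2|y|^2}\,y\cdot\nabla_y,\qquad\zeta_m=\varphi\Big(\frac{|y|^2}{1+c(\theta)+m^{-2}}\Big). \]
Note that $Zs=(1-\zeta_m)c'$. In particular, $Z$ is tangent to the level sets of $\rho$ where $|y|^2\ge\frac32$.

\begin{Claim}\label{claim_Z}
The derivatives of order $j\ge0$ of the coefficients of $Z$ are $O(m^j)$. If $|\eta^{(j)}|\le C_j\varpi_m^j$ for all $j$, then
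\[ |\partial_{\theta,y}^\alpha Z^j[\eta(s)]|\le C_{j,\alpha}m^{j+2|\alpha|}\quad\text{for }|y|\le3. \]
\end{Claim}

\begin{proof}
Let $r_m=|\sin\vartheta|+1/m$, so that $|\partial_\theta^jc'|\lesssim r_mm^j$. On the support of $\zeta_m$, we have $|y|\gtrsim\sqrt{1+c}+1/m\gtrsim r_m$. This gives the first statement, and also $|\partial^\alpha Z^js|\lesssim r_mm^{j-1+|\alpha|}$ for $j\ge1$. On the support of $1-\zeta_m$, we have $1-s\ge1-c$ and $1+s\ge\frac12(1+c-m^{-2})$, so $\varpi_m(s)\lesssim m/r_m$. Elsewhere $Zs=0$. We conclude by the chain rule.
\end{proof}

\subsection{Radiation of the controls}

\begin{Prop}[Almost diagonal structure]\label{prop_diag}
For $n,m\in\mathcal N$, let $E_{nm}=D\Phi_n(H)\eta_m[H]$. Then:
\begin{enumerate}
\item $|E_{nm}|\le Cm^{d+1}$;
\item for fixed $n$ and $m$, $E_{nm}\to\delta_{nm}$ as $\eps\to0$, uniformly in $H$;
\item $|E_{nm}|\le C_in^{-i}$ for all $i$, if $n\ge m^{1-\tau}$ and $|n-m|>m^{1/20}$;
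\item $|E_{nm}-\delta_{nm}|\le Cm^{-1/5}$ if $|n-m|\le m^{1/20}$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{DPhi} and \eqref{morse},
\begin{equation}\label{E_formula}
E_{nm}=\frac1{2\pi}\R\int_\TT\int_{\RR^d}\pi^{-d/2}\tilde\eta_m(c-|y|^2)\,\mathcal A(\theta,y)\,dy\,d\theta .
\end{equation}
Here $\mathcal A$ is $\eps^{-d/2}\det(\partial x/\partial y)\,v\,\overline{\psi_n}$, multiplied by a cutoff equal to $1$ for $|y|^2\le3$ and supported in $\{|y|<2\}$. It is bounded by Lemmas \ref{lem_ode} and \ref{lem_adjoint}, which gives (1).

Integrating the Taylor series of $\jj$ term by term, we find for $s\le1$
\begin{equation}\label{abel}
\pi^{-d/2}\int\tilde\eta_m(s-|y|^2)e^{i\xi\cdot y}dy=F\big(\tfrac14|\xi|^2,s\big),\qquad F(\mu,s):=\sum_{j\ge0}\frac{(-\mu)^j}{j!}I^jg_m(s).
\end{equation}
For fixed $n,m$ and $\eps\to0$, $\mathcal A$ tends to $(\lim\mathfrak m)\,\overline{\Psi_n(\theta,0)}$ on $\{|y|^2\le3\}$, and $g_m(c)$ tends to $2\cos(m\theta)/\lim\mathfrak m$. Since $\R\Psi_n(\theta,0)\to\cos n\theta$, formula \eqref{abel} at $\xi=0$ gives (2).

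In (3) and (4), we may assume that $n$ is large, by (1). Lemma \ref{lem_adjoint} gives $\mathcal A=e^{in\theta}\mathcal A_++e^{-in\theta}\mathcal A_-$, with
\begin{equation}\label{A_bounds}
|\partial_\theta^j\partial_y^\alpha\mathcal A_\pm|\le C_{j,\alpha}n^{d+1}\big(M+|y|\sqrt n\big)^jn^{|\alpha|/2}.
\end{equation}
If $n\ge m^{1+\tau}$, we integrate by parts in \eqref{E_formula} using $Ze^{\pm in\theta}=\pm ine^{\pm in\theta}$. By Claim \ref{claim_Z}, each step gains $(m+\sqrt n)/n\lesssim n^{-\tau/2}$, and (3) follows in this range.

\smallskip
\emph{From now on, $m^{1-\tau}\le n\le m^{1+\tau}$.} Let $\Lambda_0=m^{1/2+\tau}$. By \eqref{abel}, the inner integral in \eqref{E_formula} equals
\[ (2\pi)^{-d}\int\widehat{\mathcal A}(\theta,\xi)\,F\big(\tfrac14|\xi|^2,c(\theta)\big)\,d\xi, \]
and $|F|+|\partial_\mu F|\lesssim m^{d+1}$. By \eqref{A_bounds}, up to $O(m^{-\infty})$ we may insert a radial cutoff $\varphi_0(\xi/\Lambda_0)$, equal to $1$ for $|\xi|\le\Lambda_0$ and to $0$ for $|\xi|\ge2\Lambda_0$. Thus only $\mu\le\Lambda_0^2$ matters.

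The function $\tilde F(\mu,\theta)=F(\mu,c(\theta))$ solves the Goursat equation
\[ \partial_\mu\partial_\theta\tilde F+c'\tilde F=0,\qquad\tilde F(0,\theta)=2\R(e^{-im\theta}\mathfrak a). \]
Write $\mu=mz$, so that $0\le z\le M$. We take the approximate solution $2\R(e^{-im\theta}P)$, where
\[ P=e^{-izc'}\sum_{j=0}^{J}m^{-j}p_j(\theta,z),\qquad p_0=\mathfrak a,\]
\[ i\partial_zp_{j+1}=e^{izc'}\partial_z\partial_\theta(e^{-izc'}p_j),\qquad p_{j+1}|_{z=0}=0 . \]
The $p_j$ are polynomials in $z$, and $|\partial_\theta^l\partial_z^{l'}p_j|\lesssim M^{2j+l}$. Therefore
\begin{equation}\label{P_bounds}
|\partial_\theta^l\partial_z^{l'}P|\lesssim M^l,\qquad P=\mathfrak a\,e^{-izc'}+O(M^2/m).
\end{equation}
The approximate solution is even in $\theta$. It solves the equation up to an error which is $O(m^{-i})$ for any prescribed $i$, provided that $J$ is large.

Let $\mathcal R$ be the difference between $\tilde F$ and the approximate solution. It vanishes at $\mu=0$. On $[-\pi,0]$, $c$ is increasing, and the Riemann function of the equation is $\mathsf J_0\big(2\sqrt{(\mu-\mu')(c(\theta)-c(\theta'))}\big)$, where $\mathsf J_0$ is the Bessel function. It is bounded by $1$. Riemann's formula gives
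\[ \mathcal R(\mu,\theta)=\int_0^\mu\mathsf J_0\Big(2\sqrt{2(\mu-\mu')}\,\cos\frac{\vartheta(\theta)}2\Big)\,\partial_\mu\mathcal R(\mu',-\pi)\,d\mu'+O(m^{2-i}), \]
and this holds on all of $\TT$ by evenness. The integral is a smooth periodic function of $\theta$, of polynomial size, and each $\theta$-derivative costs at most $C\Lambda_0$. The same is true of $\widehat{\mathcal A_\pm}$. As $n\ge m^{1-\tau}$, its contribution to $E_{nm}$ is $O(m^{-\infty})$.

Up to an arbitrarily high power of $1/m$, we have thus obtained
\begin{equation}\label{E_kernel}
E_{nm}=\frac1{2\pi}\R\iint\mathcal A\,\big(e^{-im\theta}\mathcal K+e^{im\theta}\overline{\mathcal K}\big)\,dy\,d\theta,
\end{equation}
where $\mathcal K(\theta,\cdot)$ is the inverse Fourier transform of $\varphi_0(\xi/\Lambda_0)P(\theta,|\xi|^2/4m)$. By \eqref{P_bounds},
\[ |\partial_\theta^j\mathcal K|\le C_{j,l}\,\Lambda_0^dM^j\langle my/\Lambda_0\rangle^{-l}\quad\text{for all }j,l. \]
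So $\|\mathcal K\|_{L^1_y}\lesssim m^{2d\tau}$, and $\mathcal K$ is concentrated at the scale $|y|\lesssim m^{-1/2+\tau}$, where $|y|\sqrt n\lesssim M$. By \eqref{A_bounds}, each $\theta$-derivative of $\int\mathcal A_\pm\mathcal K\,dy$ or $\int\mathcal A_\pm\overline{\mathcal K}\,dy$ costs only $CM$. Since $4\tau<\frac1{20}$, integration by parts in $\theta$ completes the proof of (3).

For (4), Lemmas \ref{lem_ode} and \ref{lem_adjoint} give
\[ \mathcal A=v(\theta,0)\,\ell_0^d\,e^{in\theta}\,\jj\big(\sqrt\eps\,\ell_0\kappa_n|y|\big)+O\big(n^{-1/4}+|y|+\sqrt n|y|^2\big). \]
The error contributes $O(m^{2d\tau-1/4})=O(m^{-1/5})$ to \eqref{E_kernel}. Integrating the function $\jj$ against $\mathcal K$ evaluates $P$ at
\[ z=\eps\ell_0^2\kappa_n^2/4m=\tfrac14\eps\lambda\ell_0^2+O(m^{-19/20}). \]
By \eqref{multiplier}, \eqref{data} and \eqref{P_bounds}, the first term of \eqref{E_kernel} is $\frac1{2\pi}\R\int e^{i(n-m)\theta}d\theta+O(m^{-1/5})$. The second one carries the factor $e^{i(n+m)\theta}$, and is $O(m^{-1/5})$ after one integration by parts.
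\end{proof}

\begin{Lem}\label{lem_matrix}
Let $\gamma_0=(d+3)/\tau$. For each $m\in\mathcal N$, let $E_{nm}$ be computed with an $m$-adapted function $H^{(m)}$, the constants $A_j$ being independent of $m$. Then, for all $\gamma\ge\gamma_0$,
\begin{equation}\label{smoothing}
\sum_m|E_{nm}-\delta_{nm}|\,m^{-\gamma}\le C_\gamma n^{-\gamma-1/8}.
\end{equation}
Moreover, there are $J_2=J_2(d)\ge J_1$ and $\eps_0>0$, both independent of the $A_j$, such that if $\eps<\eps_0$ and $\|H^{(m)}\|_{\Cc^{J_2}}\le\eps^2$ for all $m$, then
\begin{equation}\label{half}
\sum_m|E_{nm}-\delta_{nm}|\,m^{-\gamma_0}\le\tfrac12n^{-\gamma_0}.
\end{equation}
\end{Lem}

\begin{proof}
The terms with $n<m^{1-\tau}$ contribute $O(n^{-(\gamma-d-2)/(1-\tau)})=O(n^{-\gamma-1})$, by (1). Those with $|n-m|\le m^{1/20}$ contribute $O(n^{1/20-1/5-\gamma})$, by (4). The others are handled by (3). This proves \eqref{smoothing}.

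The constant $C_{\gamma_0}$ involves the $A_j$ only up to some order $J_2(d)$, and under the additional assumption these can be taken equal to $1$. So \eqref{half} holds for $n$ beyond a fixed threshold. For the finitely many other $n$, use (1) for large $m$ and (2) for the remaining $m$.
\end{proof}

\section{Cancellation of the radiation: proof of Proposition \ref{prop_key}}\label{sec_fixed}

\subsection{Setting}

We prove both statements together, taking $h_*=q=0$ for the first one. Constants may depend on bounds for $\eps^{-2}h_*$ in the spaces $\Cc^j$. They are therefore independent of $\eps$ in the first statement, while $\eps$ and $h_*$ are fixed in the second.

Let $\gamma=2k+d+3$ and $a_0=d+2+3\sigma_1$. We take $k$ so large that
\begin{equation}\label{choice}
k\ge2J_2,\qquad\gamma\ge\gamma_0,\qquad\tau\gamma\ge4a_0+8,\qquad3(k-\sigma_1)\ge(1+\tau)(\gamma+1)+2 .
\end{equation}
Set $K_1=2a_0+3\gamma$ and $K=2K_1+7$. Let $\delta_2\le\delta\le\eps^{K-1}$, and let $(\beta_m)_{m\in\mathcal N}$ be a real sequence with $|\beta_m|\le\delta m^{-\gamma}$. We put $\beta_m=0$ for $m\notin\mathcal N$.

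To decompose $q$, convolve it with a mollifier at scale $l^{-3}$ whose Fourier transform equals $1$ near $0$. Then multiply by a cutoff, varying at scale $\eps$, which is supported in $\mathcal J$ below $\mathcal W$ and equals $1$ on the interval allowed for $\operatorname{supp}q$. Taking differences in $l$, we obtain
\[ q=\sum_{l\ge1}q_l,\qquad\|q_l\|_{\Cc^j}\le C_j\delta_2\,\eps^{-j}l^{3(j-k)} . \]
The exponent $3$ in the scale $l^{-3}$ is what prevents a loss of derivatives: it makes $q_l$ smaller than $l^{-\gamma}$.

Let $m^\flat=\lfloor m^\tau\rfloor$ if $m^\tau\ge1/\eps$, and $m^\flat=0$ otherwise. Define inductively
\[ H_0=h_*,\qquad\eta_m=\eta_m[H_{m^\flat}],\qquad H_m=H_{m-1}+\beta_m\eta_m+q_m . \]
By \eqref{control},
\begin{equation}\label{increment}
\|\beta_l\eta_l\|_{\Cc^j}+\|q_l\|_{\Cc^j}\le C_j\delta\,\eps^{-d-j}l^{d+1+3j-\gamma}.
\end{equation}
By induction, $\|H_m\|_{\Cc^{J_2}}\le\eps^2$, so the construction makes sense. When $m^\flat\ne0$, we have $\eps^{-1}(m^\flat)^3\le M$. Hence $H_{m^\flat}$ is $m$-adapted, with constants $A_j$ independent of $m$, $\beta$, $q$ and $\delta$.

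Let $\Lambda=m/\eps$. Since $m^\flat+1\ge\eps m^\tau$, we also get
\begin{equation}\label{tail}
\sum_{l>m^\flat}\big(\|\beta_l\eta_l\|_{\Cc^{\sigma_1}}+\|q_l\|_{\Cc^{\sigma_1}}\big)\le C\delta\,\eps^{-a_0-\gamma}m^{-\tau(\gamma-a_0)}\le\Lambda^{-4}.
\end{equation}
Finally, $H_m\to h_*+q+h$ in $\Cc^{\sigma_1}$, where
\begin{equation}\label{h_bound}
h=\sum_m\beta_m\eta_m,\qquad\|h\|_{\Cc^k}\le C\delta\eps^{-d-k}\le\eps^3 .
\end{equation}

\subsection{Oscillations along the level sets do not radiate}

The function $H_m$ oscillates at frequencies up to $\Lambda^3$. We show that its radiation nevertheless stops essentially at the harmonic $\Lambda$.

\begin{Lem}\label{lem_cutoff}
Let $H=H_m$ or $H=H_{m-1}$. For all $i$ and all $n\ge\Lambda^{1+\tau/2}$,
\[ |\Phi_n(H)-\Phi_n(H_{m^\flat})|\le C_in^{-i}. \]
\end{Lem}

\begin{proof}
We use the objects $v,\rho,s,Z,\mathcal L,S,b$ of Section \ref{sec_controls} attached to $m$ and $H_{m^\flat}$. In the coordinates $(\theta,x)$, we have $Z=\partial_\theta+\mathbf c\cdot\nabla_x$. We multiply $\mathbf c$ by $\zeta$, which changes nothing on $B_{R+1}$. By \eqref{morse} and Claim \ref{claim_Z}, $|\partial^\alpha\mathbf c|\le C_\alpha\Lambda^{|\alpha|}$, where $\partial=(\partial_\theta,\nabla_x)$.

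Let $\mathcal F$ be the class of families $F$, depending on all the parameters, for which there is an \emph{exponent} $p$ such that
\[ \|\partial^\alpha Z^jF\|_{L^2}\le C_{j,\alpha}\Lambda^{p+j+3|\alpha|}\quad\text{for all }j,\alpha . \]
The order of the derivatives is irrelevant, because of the bounds on $\mathbf c$. By the Sobolev embedding, $\mathcal F$ is stable under products, and it is stable under multiplication by slow functions. We say that $F$ \emph{has frequency $\Lambda$} if $\|F\|_{H^\sigma}\le C_\sigma\Lambda^{p+\sigma}$ for some $p$ and all $\sigma$. Such an $F$ belongs to $\mathcal F$.

\smallskip
\emph{Step 1: $(f_0+H)^{(j)}(\rho)\in\mathcal F$ for each $j$.} The contributions of $f_0$ and $h_*$ are slow and compactly supported. On the support of $q_l(\rho)$ we have $s<-3$, so $Z$ annihilates $q_l^{(j)}(\rho)$, and each other derivative costs at most $C\Lambda^3$.

For $l\le m$, \eqref{tail} (applied to $l$) and the Lipschitz continuity of $v(\cdot)$ show that the level variables attached to $H_{l^\flat}$ and $H_{m^\flat}$ differ by $O(\eps l^{-2})$ on $\mathcal W$. As $\varpi_l\le\varpi_m$, the function $\eta_l$ satisfies $|\partial_s^j\eta_l|\le C_j\Lambda^{d+1}\varpi_m(s)^j$, and Claim \ref{claim_Z} applies.

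\smallskip
\emph{Step 2: if $F\in\mathcal F$ is supported in $\overline{B_R}$, then $SF\in\mathcal F$, and $b_n(F)=O(n^{-\infty})$ for $n\ge\Lambda^{1+\tau/2}$.} Fix an integer $J$. Cutting off the fundamental solution of $\Delta$, we get a radial function $\Gamma_1$ supported in $B_{1/J}$, with $\Delta\Gamma_1=\delta_0-\Pi_1$ and $\Pi_1$ smooth. Let $\Gamma=\Lambda^{d-2}\Gamma_1(\Lambda\,\cdot)$ and $\Pi=\Lambda^d\Pi_1(\Lambda\,\cdot)$.

We claim that convolution in $x$ with $\Lambda^2\Gamma$, $\Lambda\nabla\Gamma$ or $\Lambda^{-|\alpha|}\nabla^\alpha\Pi$ preserves $\mathcal F$ and the exponent. These are operators with kernels $\mathsf k(\theta,x,z)$, where $z=x-x'$, supported in $\{|z|\le1/\Lambda\}$ and satisfying
\[ |\partial_{\theta,x}^\alpha\partial_z^{\alpha'}\mathsf k|\lesssim\Lambda^{|\alpha|}|z|^{-|\alpha'|}\,\Lambda^d(\Lambda|z|)^{1/2-d}. \]
Such operators are bounded on $L^2$ by Schur's test. The commutator of $Z$ with one of them has the kernel
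\[ (\partial_\theta+\mathbf c(x)\cdot\nabla_x)\mathsf k+\big(\mathbf c(x)-\mathbf c(x-z)\big)\cdot\nabla_z\mathsf k+(\operatorname{div}\mathbf c)(x-z)\,\mathsf k, \]
which is $\Lambda$ times a kernel of the same type. The claim follows by induction.

Now write $\partial_\theta=Z-\mathbf c\cdot\nabla_x$. This shows first that $\Pi*F$ has frequency $\Lambda$. It also shows that
\[ F=\mathcal L(\Gamma*F)+\Pi*F+F_1,\qquad F_1=-(\mathcal L-\Delta)(\Gamma*F), \]
where $F_1\in\mathcal F$ has exponent $p-1$. After $J$ iterations, we get
\[ F=\mathcal L\phi+F'+F'', \]
with all terms supported in $B$. Here $\phi\in\mathcal F$ and $F'$ has frequency $\Lambda$, both with exponents independent of $J$, and $F''\in\mathcal F$ has exponent $p-J$. Subtracting a multiple of $\zeta\Xi$ from $\phi$ and changing $F'$ accordingly, we may assume that $\langle\phi,\chi_1\rangle=0$. Then
\[ SF=\phi+SF'+SF'',\qquad b(F)=b(F')+b(F''). \]
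By \eqref{tame_lin}, $SF'$ has frequency $\Lambda$, and $|b_n(F')|\le C_\sigma\Lambda^{p'}(\Lambda/n)^\sigma$ for a fixed $p'$. Also
\[ \|SF''\|_{H^\sigma}+\sup_nn^\sigma|b_n(F'')|\le C_\sigma\Lambda^{p-J+3\sigma}. \]
For each given order of differentiation or decay, a large $J$ makes this last contribution harmless. (For $b_n(F'')$, take $\sigma=0$ if $n\le\Lambda^4$, and $\sigma$ large otherwise.)

\smallskip
\emph{Step 3: the nonlinear problem.} Let $w=v(H)-v$ and
\[ \mathcal G(w)=\mathcal P_H(v+w)-\mathcal P_{H_{m^\flat}}(v)-\mathcal Lw, \]
which is a pointwise function of $w$ supported in $\overline{B_R}$. By \eqref{modified},
\[ w=-S\mathcal G(w),\qquad\Phi(H)-\Phi(H_{m^\flat})=b(\mathcal G(w)). \]
By \eqref{tail}, $\|w\|_{H^{\sigma_0}}\lesssim\Lambda^{-4}$, and $\mathcal G$ has Lipschitz constant $O(\Lambda^{-4})$ on balls of radius $O(\Lambda^{-4})$ in $H^{\sigma_0}$.

Suppose that $w=w_j+O(\Lambda^{-4j})$ in $H^{\sigma_0}$, with $w_j\in\mathcal F$. This holds for $j=1$ with $w_1=0$. Expand $\mathcal G(w_j)$ by Taylor's formula. Each derivative of $H$ costs at most $C\Lambda^3$, while $w_j=O(\Lambda^{-4})$. So the remainder is $O(\Lambda^{-4j-4})$ in $H^{\sigma_0}$ if the order of the expansion is large. The Taylor polynomial $F_j$ is in $\mathcal F$, by Step 1. Thus $\mathcal G(w)=F_j+O(\Lambda^{-4j-4})$, and by Step 2 the induction continues with $w_{j+1}=-SF_j$.

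It follows that $b_n(\mathcal G(w))=O(n^{-\infty})+O(\Lambda^{-4j})$ for all $j$ and all $n\ge\Lambda^{1+\tau/2}$. This proves the lemma for $n\le\Lambda^4$. For $n>\Lambda^4$, it follows from \eqref{tame} and \eqref{increment}.
\end{proof}

\subsection{The fixed point}

Let $E_{nm}=D\Phi_n(H_{m^\flat})\eta_m$, with $E_{nm}=0$ for $m\notin\mathcal N$, and let
\[ r_{nm}=\Phi_n(H_m)-\Phi_n(H_{m-1})-\beta_mE_{nm}. \]
Summing in $m$, we get
\begin{equation}\label{map}
\mathcal T(\beta)_n:=\beta_n-\Phi_n(h_*+q+h)=-\Phi_n(h_*)-\sum_m(E_{nm}-\delta_{nm})\beta_m-\sum_mr_{nm}.
\end{equation}
Since $\Phi$ is $\Cc^2$, \eqref{control} and \eqref{tail} give $\sup_n|r_{nm}|\le x_m$, where
\[ x_m=C\delta^2\eps^{-2a_0-\gamma}m^{a_0-\gamma-\tau(\gamma-a_0)}+C\delta_2\eps^{-\sigma_1}m^{-3(k-\sigma_1)} . \]
For $n\ge\Lambda^{1+\tau/2}$, Lemma \ref{lem_cutoff} and Proposition \ref{prop_diag}\,(3) also give $r_{nm}=O(n^{-\infty})$. Interpolating between the two bounds,
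\[ \sup_nn^{\gamma+1}|r_{nm}|\le\Lambda^{(1+\tau/2)(\gamma+1)}x_m+C\Lambda^{-2}x_m^{3/4}. \]
By \eqref{choice}, the right-hand side is summable in $m$, and
\begin{equation}\label{remainder}
\sum_m|r_{nm}|\le C\eps^{-K_1}\big(\delta^{3/2}+\delta_2^{3/4}\big)n^{-\gamma-1}.
\end{equation}

Choose $n_1$ with $C_\gamma n_1^{-1/8}\le\frac12$, where $C_\gamma$ is the constant in \eqref{smoothing}, and let
\[ \mathsf w_m=\min\big(n_1^{\gamma_0-\gamma}m^{-\gamma_0},\,m^{-\gamma}\big)\ge n_1^{\gamma_0-\gamma}m^{-\gamma}. \]
Using \eqref{half} for $n\le n_1$ and \eqref{smoothing} for $n>n_1$, we obtain $\sum_m|E_{nm}-\delta_{nm}|\mathsf w_m\le\frac12\mathsf w_n$.

The set $\{\beta:|\beta_m|\le\delta\mathsf w_m\text{ for all }m\in\mathcal N\}$ is convex and compact in the product topology. The map $\mathcal T$ is continuous on it, because each $\eta_m$ depends continuously on finitely many $\beta_l$ and the series for $h$ converges uniformly in $\Cc^{\sigma_1}$. On this set,
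\[ |\mathcal T(\beta)_n|\le|\Phi_n(h_*)|+\tfrac12\delta\mathsf w_n+C\eps^{-K_1}\big(\delta^{3/2}+\delta_2^{3/4}\big)\mathsf w_n . \]

In the first statement, $\delta_2=0$ and $|\Phi_n(0)|\le C\eps^K\mathsf w_n$ by \eqref{tame}. We take $\delta=\eps^{K-1}$ and $\eps$ small. In the second statement, $\Phi(h_*)=0$. We first take $\delta$ small, so that in addition \eqref{h_bound} gives $\|h\|_{\Cc^k}\le\delta_1$, and then we take $\delta_2$ small. In both cases $\mathcal T$ maps the set into itself. Schauder's theorem gives a fixed point, that is, $\Phi(h_*+q+h)=0$.

It remains to prove that $h$ is smooth. Constants may now depend on all the data. Suppose that $\beta_m=O(m^{-\gamma'})$ for some $\gamma'\ge\gamma$. As $q$ is smooth, $q_m=O(m^{-\infty})$ in every $\Cc^j$. The proof of \eqref{remainder} can then be repeated with $\gamma'$ in place of $\gamma$, and gives $\sum_m|r_{nm}|=O(n^{-\gamma'-1})$. By \eqref{map}, \eqref{smoothing} and \eqref{tame}, $\beta_n=O(n^{-\gamma'-1/8})$. Hence $\beta$ is rapidly decreasing, and $h$ is smooth by \eqref{control}. This completes the proof of Proposition \ref{prop_key}. \qed

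\section{Accumulation of breathers on most solitons}\label{sec_proofs}

\subsection{Proof of Theorem \ref{th_main}}

We may increase $k$ so that Proposition \ref{prop_key} applies. Let $K=K(d,k)$. If $Q$ is a ground state of frequency $\omega$ for $f$, then $Q(\cdot/\sqrt\omega)$ is a ground state of frequency $1$ for $f/\omega$, with the same \emph{height} $Q(0)^2$. We use Sections \ref{sec_rad}--\ref{sec_fixed} through this rescaling.

Proposition \ref{prop_base} in the appendix provides a smooth $f_0$, a $\Cc^k$ neighborhood $\mathcal U$ of $f_0$, and ground states $Q_{f,\omega}$ for $f\in\mathcal U$ and $\omega$ near $1$. They satisfy \eqref{S}, they are $K$-admissible when $f$ is smooth, and their height has $\omega$-derivative at least $c_0>0$. Shrinking $\mathcal U$, we find a compact interval $I$ around $1$ and a short compact interval $\Sigma$ such that, for every $f\in\mathcal U$, the heights of the $Q_{f,\omega}$, $\omega\in I$, lie in $\Sigma$, and every point of $\Sigma$ is the height of exactly one $Q_{f,\omega}$.

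Let $(t_j)_{j\ge1}$ be dense in $\Sigma$. We construct smooth functions $f_j\in\mathcal U$ and windows $\mathcal W_i$, centred at some of the $t_i$, whose doubles are pairwise disjoint. The window $\mathcal W_i$ comes with the pair $(f_{i-1},Q_{f_{i-1},\omega_i})$ of height $t_i$, an amplitude $\eps_i$, and the corresponding radiation map $\Phi^{(i)}$. For $j\ge i$, let $h_{i,j}$ be equal to $(f_j-f_{i-1})/\omega_i$ on $(0,\max\mathcal W_i]$ and to $0$ above. All modifications will be supported in windows, so $h_{i,j}$ is smooth. We maintain
\begin{equation}\label{induction}
\Phi^{(i)}(h_{i,j})=0,\qquad\|h_{i,j}\|_{\Cc^k}\le\tfrac12\eps_i^2 .
\end{equation}

Assume that $f_{j-1}$ is constructed. If $t_j$ lies in one of the previous intervals $2\mathcal W_i$, set $f_j=f_{j-1}$. Otherwise, apply Proposition \ref{prop_key}\,(1) at the height $t_j$, with $\eps_j$ so small that $2\mathcal W_j$ is disjoint from the previous $2\mathcal W_i$. Add the resulting function, multiplied by $\omega_j$, to the nonlinearity.

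Then go through the previous windows located above $t_j$, in increasing order. For each of them, apply Proposition \ref{prop_key}\,(2) with $h_*=h_{i,j-1}$, where $\omega_iq$ is the sum of the modifications already made at this step, and add the resulting correction. A modification in one window does not change the functions $h_{i,\cdot}$ attached to lower windows. So at the end, the first condition of \eqref{induction} holds for all windows.

Only finitely many corrections are made, and each one is small in $\Cc^k$ if the preceding ones are. Hence $\|f_j-f_{j-1}\|_{\Cc^k}$ is as small as we wish when $\eps_j$ is small. We make it smaller than $2^{-j}\min_{i<j}\eps_i^3$, which preserves the second condition of \eqref{induction}, and small enough for $(f_j)$ to converge in $\Cc^k$ to some $f\in\mathcal U$. We also require that
\[ |2\mathcal W_j|\le2^{-j}(1-a)c_0|I|, \]
and that the rescaled profiles $v(h)$, for $\|h\|_{\Cc^k}\le\eps_j^2$, stay within $2^{-j}$ of $Q_{f_{j-1},\omega_j}$ in $L^\infty(\TT,H^1)$.

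By continuity, \eqref{induction} passes to the limit $j\to+\infty$. Claim \ref{claim_breather} then gives a breather $u_i$ for each window. As $|u_i|^2\le\max\mathcal W_i$, it solves \eqref{NLS} with the nonlinearity $f$.

Let $Q_\omega=Q_{f,\omega}$, and suppose that its height $t$ lies in none of the $2\mathcal W_i$. By density, $t$ is a limit of points $t_j$, each of which lies in some $2\mathcal W_i$. These indices $i$ tend to infinity, and $|\mathcal W_i|\to0$, so $t_i\to t$ along a subsequence of windows. Along this subsequence, $Q_{f_{i-1},\omega_i}\to Q_\omega$ in $H^1$. Hence the $u_i$ converge to the orbit of $Q_\omega$, uniformly in time.

The set $\mathcal C$ of those $\omega\in I$ for which such a sequence of breathers $u_i$ exists is closed. Its complement in $I$ has measure at most $c_0^{-1}\sum_i|2\mathcal W_i|\le(1-a)|I|$. \qed

\subsection{Proof of Theorem \ref{th_multi}}

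By Claim \ref{claim_breather} and Proposition \ref{prop_base}, the breathers constructed above have a common decay rate $\alpha>0$. Let $g(z)=f(|z|^2)z$, let $L$ be its Lipschitz constant, and set $v_*=4L/\alpha$. Choose breathers very close to the orbits of $Q_{\omega_1},\dots,Q_{\omega_N}$. Let $U_j$ be their Galilean transforms with velocities $\vv_j$, and let $U=\sum_jU_j$. Since $Dg$ is Lipschitz and $g(0)=0$,
\[ \Big\|g(U)-\sum_jg(U_j)\Big\|_{H^1}\le Ce^{-\alpha v_*t/2}=Ce^{-2Lt}\qquad(t\ge0). \]
We look for $u=U+z$, with
\[ z(t)=-i\int_t^{+\infty}e^{i(t-t')\Delta}\Big(g(U+z)-\sum_jg(U_j)\Big)(t')\,dt'. \]
The right-hand side is $\frac12$-Lipschitz for the norm $\sup_{t\ge0}e^{2Lt}\|z(t)\|_{L^2}$. Moreover,
\[ \|\nabla(g(U+z)-g(U))\|_{L^2}\le L\|\nabla z\|_{L^2}+C\|z\|_{L^2}. \]
So it preserves the closed set $\{\|z(t)\|_{L^2}\le Ae^{-2Lt},\ \|\nabla z(t)\|_{L^2}\le A'e^{-2Lt}\}$, for $A$ large and then $A'$ large. This gives a solution with $\|u(t)-U(t)\|_{H^1}\to0$, and the two estimates of the theorem follow for $T$ large.

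For a multi-soliton, $|u(t,\cdot+\vv_1t)|$ would converge in $L^2_{\rm loc}$. Here it is asymptotic to a nonconstant periodic function of $t$. \qed

\appendix
\section{Existence of admissible solitons}

\begin{Prop}\label{prop_base}
For every $K$, there is a $K$-admissible pair $(f_0,Q)$ which satisfies \eqref{S} and $(L_+^{-1}Q)(0)<0$.

Moreover, let $k\ge d+4$. For $f$ supported in $\mathcal J$ and close to $f_0$ in $\Cc^k$, and for $\omega$ close to $1$, there is a ground state $Q_{f,\omega}$ near $Q$, depending in a $\Cc^1$ way on $(f,\omega)$. It satisfies \eqref{S}, and $\partial_\omega Q_{f,\omega}(0)$ has a positive lower bound. If $f$ is smooth, the rescaled pair is $K$-admissible, and the multiples of its internal frequency stay at a fixed distance from $1$.
\end{Prop}

\begin{proof}
\emph{Step 1: an analytic family.} Let $p_c=1+4/d$. For $p$ near $p_c$, let $Q_p$ be the positive radial solution of $\Delta Q-Q+Q^p=0$. Its operator $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by the $\partial_jQ_p$ \cite{Kwo,We85}. Also
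\[ L_+^{-1}Q_p=-\frac{Q_p}{p-1}-\frac{x\cdot\nabla Q_p}2,\qquad(L_+^{-1}Q_p,Q_p)_{L^2}=\Big(\frac d4-\frac1{p-1}\Big)\|Q_p\|_{L^2}^2 . \]
Fix $p_0<p_c<p_1$ close to $p_c$. Multiply $u_+^{p_i}$ by a smooth cutoff vanishing for very small $u$; this is a small $\Cc^1$ perturbation $g^i$ of the nonlinearity. The implicit function theorem, among radial functions in $L^2\cap\Cc_0$, gives smooth solutions $Q^i=(1-\Delta)^{-1}g^i(Q^i)>0$ close to $Q_{p_i}$. On a large ball, they satisfy $(Q^i)''(0)<0$ and $(Q^i)'<0$ by $\Cc^2$ closeness. Outside this ball, $(Q^i)'<0$ because $\Delta Q^i>0$.

For $t\in[0,1]$, let $Q^t=(1-t)Q^0+tQ^1$, and define $f^t$ by $f^t((Q^t)^2)=1-\Delta Q^t/Q^t$. Both sides are smooth functions of $|x|^2$, and $(Q^t)^2$ has nonzero derivative in this variable. So $f^t$ is smooth up to $Q^t(0)^2$ and vanishes near $0$, and we extend it to an element of $\Cc_c^\infty((0,+\infty))$. The potentials of $L_-^t$ and $L_+^t$ are
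\[ 1-\frac{\Delta Q^t}{Q^t}\qquad\text{and}\qquad1-\frac{(\Delta Q^t)'}{(Q^t)'}. \]
They are supported in a fixed ball and analytic in $t$. They are also pointwise convex combinations of their values at $t=0$ and $t=1$, hence uniformly close to the potentials of $Q_{p_c}$. Therefore, for all $t$, the first two conditions in \eqref{S} hold, and $((L_+^t)^{-1}Q^t)(0)<0$. The analytic function
\[ \mathsf m(t)=((L_+^t)^{-1}Q^t,Q^t)_{L^2} \]
is negative at $0$ and positive at $1$. Let $t_*$ be its first zero.

\smallskip
\emph{Step 2: a small internal mode.} For $\nu\ne0$, the $L^2$ solutions of the homogeneous system \eqref{system} correspond to the kernel of $L_--\nu^2L_+^{-1}$, through $X=\nu L_+^{-1}Y$. For $(z,t)$ near $(0,t_*)$, the self-adjoint operator $L_--zL_+^{-1}$ has a single eigenvalue $e(z,t)$ near $0$. It is simple and analytic, and perturbation theory gives
\[ e(0,t)=0,\qquad\partial_ze(0,t)=-\frac{\mathsf m(t)}{\|Q^t\|_{L^2}^2},\qquad\partial_z^2e(0,t_*)=-\frac{2(L_-^{-1}\phi,\phi)_{L^2}}{\|Q^{t_*}\|_{L^2}^2}<0, \]
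where $\phi=L_+^{-1}Q^{t_*}\perp Q^{t_*}$. So $e/z$ has a unique small zero $z(t)$, which is analytic and has the sign of $-\mathsf m(t)$.

On a small interval $(t_1,t_*)$, the function $\lambda(t)=\sqrt{z(t)}$ is thus analytic and decreases to $0$. It is the only non regular point in some fixed interval $(0,\nu_0)$. The corresponding function $X/\nu$ is close to $L_+^{-1}Q^{t_*}$, so $X(0)\ne0$.

\smallskip
\emph{Step 3: absence of resonances.} On each of the ranges $0<\nu<1$ and $\nu>1$, regularity is the non vanishing of an analytic function of $(\nu,t)$. In the first range, this function is the determinant of the growth coefficients of two independent smooth solutions. In the second, it is the growth coefficient of the solution with $X(0)=0$, $Y(0)=1$. We evaluate it at $\nu=n\lambda(t)$, for $n\ge2$.

On the interval where $n\lambda(t)<1$, it does not vanish identically, since $n\lambda(t)<\nu_0$ for $t$ near $t_*$. If $n>\nu_1/\lambda(t_1)$, it does not vanish identically on the interval where $n\lambda(t)>1$, by Lemma \ref{lem_ode}\,(ii). For the finitely many other $n$, we have $n\lambda(t)<1$ when $t$ is close to $t_*$. Hence $(f^t,Q^t)$ is $K$-admissible and satisfies \eqref{S} for all $t<t_*$ close to $t_*$, outside a countable set.

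\smallskip
\emph{Step 4: perturbation.} The implicit function theorem gives $Q_{f,\omega}$, with $\partial_\omega Q_{f,\omega}=-L_+^{-1}Q_{f,\omega}$. Monotonicity persists as in Step 1, and \eqref{S} persists by continuity of the spectrum. The internal frequency persists, since the derivative in $z$ of the simple eigenvalue of $L_--zL_+^{-1}$ at $z=\lambda_0^2$ is a nonzero multiple of $(X_1,Y_1)_{L^2}$. Finally, $\nu_1$ can be taken uniform by Lemma \ref{lem_ode}\,(ii), so admissibility reduces to finitely many open conditions.
\end{proof}

\end{document}
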